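\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Simultaneous Extension of Baire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borsuk--Dugundji theorem is a linear version of Tietze's extension theorem. We determine when there is a linear version of Kuratowski's extension theorem for Baire functions, and of its refinement by Leung and Tang. Let $Y$ be a Borel subspace of a Polish space $X$ and let $1\leq\alpha<\omega_1$. The bounded functions of Baire class $\alpha$ on $Y$ can be extended to $X$, within that class, by a bounded linear operator if and only if the characteristic function of $Y$ is of class $\alpha$. The same criterion holds for each small Baire class and every subspace of a metric space. We also show that the bounded continuous functions on the Borel set $Y$ can be extended linearly to functions of class $\alpha$ if and only if $Y$ is of multiplicative class $\alpha$. An example shows that, under the continuum hypothesis, the first result fails for non-Borel $Y$ when $\alpha\geq2$.
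\end{abstract}
\maketitle

Let $Y$ be a subspace of a metric space $X$. All function spaces below consist of bounded real-valued functions and carry the supremum norm. An \emph{extension operator} is a bounded linear map $E$ from a space of functions on $Y$ into a space of functions on $X$ such that $(Ef)_{|Y}=f$ for every $f$. By the Borsuk--Dugundji theorem \cite{Du}, there is an extension operator $C_b(Y)\to C_b(X)$ between the spaces of bounded continuous functions whenever $Y$ is closed. For $1\leq\alpha<\omega_1$, let $\B_\alpha(X)$ be the space of bounded functions of Baire class $\alpha$, that is, those under which open sets have $\Sigma^0_{\alpha+1}$ preimages. Kuratowski's analogue of Tietze's theorem \cite[\S 35, VI]{K} says that each member of $\B_\alpha(Y)$ extends to a member of $\B_\alpha(X)$ if $Y$ is a $\Pi^0_{\alpha+1}$ set.

The first Baire class is subdivided by the oscillation index of Kechris and Louveau \cite{KL}. Given $f:X\to\R$, $\ep>0$ and a closed set $P$, the derived set $\D^1(f,\ep,P)$ consists of those $x\in P$ such that each neighborhood of $x$ contains two points of $P$ at which the values of $f$ differ by at least $\ep$. Iterating, with intersections at limit ordinals, gives the sets $\D^\eta(f,\ep,P)$. Other derivations will be iterated in the same way. Let $\beta_X(f,\ep)$ be the least countable $\eta$ with $\D^\eta(f,\ep,X)=\emptyset$, or $\omega_1$ if there is none, and put $\beta_X(f)=\sup_\ep\beta_X(f,\ep)$. For $1\leq\xi<\omega_1$, the \emph{small Baire class} $\B_1^\xi(X)$ consists of the bounded $f$ with $\beta_X(f,\ep)<\omega^\xi$ for all $\ep>0$. For compact $X$, this amounts to the condition $\beta_X(f)\leq\omega^\xi$ of \cite{KL}. Leung and Tang \cite{LT} discovered that functions of countable index extend from \emph{arbitrary} subspaces. If $\beta_Y(f)<\omega^\xi$, then $f$ has an extension of index at most $\omega^\xi$, and if $f$ is continuous, it has one of index at most $3$.

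We find exactly when these extensions can be made by a linear operator. Write $\chi_Y$ for the characteristic function of $Y$. The main results are the following.
\begin{enumerate}
\item[(I)] If $Y$ is any subspace of a metric space $X$, an extension operator $\B_1^\xi(Y)\to\B_1^\xi(X)$ exists if and only if $\chi_Y\in\B_1^\xi(X)$ (\S 1, Theorem \ref{Tsmall}).
\item[(II)] If $Y$ is a Borel subspace of a Polish space $X$, an extension operator $C_b(Y)\to\B_\alpha(X)$ exists if and only if $Y$ is $\Pi^0_{\alpha+1}$. There is a similar characterization for arbitrary $Y$ (\S 2, Theorem \ref{Tcont}).
\item[(III)] If $Y$ is a Borel subspace of a Polish space $X$, an extension operator $\B_\alpha(Y)\to\B_\alpha(X)$ exists if and only if $\chi_Y\in\B_\alpha(X)$. For $\alpha=1$, the subspace may be arbitrary (\S 3, Theorem \ref{Tmain}).
\end{enumerate}
In (I) and (III), therefore, an extension operator exists only when extension by zero is one. The behavior of continuous functions is also very different from what the bound $3$ suggests. The bounded continuous functions on the rationals admit no extension operator into $\B_1(\R)$. Those on the irrationals admit one into $\B_1(\R)$, but into no small Baire class (Theorem \ref{Tcs}). We assume neither positivity of the operators nor continuity for pointwise convergence.

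The results on individual Baire one functions have been carried to general topological spaces in \cite{KS} and \cite{KM}. Linear extension of Baire one functions was studied by Sieg \cite{Si}, who obtained extension operators for sets that are both $F_\sigma$ and $G_\delta$. This is the easy implication in (III) for $\alpha=1$. In the other direction, Spurn\'y \cite{Sp} proved that the Choquet boundary of a simplicial function space on a compact metric space is $F_\sigma$ if every bounded Baire one function on it has an affine Baire one extension. His theorem concerns one particular positive operator. The study of complemented subspaces of $\B_\alpha$ goes back to Bade \cite{Ba} and Dashiell \cite{Da}; Bade showed that $\B_\alpha([0,1])$ is not complemented in any higher Baire class. The methods that we borrow are credited where they appear. Standard facts from descriptive set theory can be found in \cite{Ke}.

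\section{Linear Extension in the Small Baire Classes}

Throughout this section, $X$ is a metric space and $1\leq\xi<\omega_1$. The class $\B_1^\xi(X)$ is clearly closed under uniform limits and under taking squares. It is closed under sums by the estimate of \cite[Lemma 5]{KL}, in the form given in the proof of \cite[Proposition 2]{LT}: if $\beta_X(f,\ep/2)$ and $\beta_X(g,\ep/2)$ are at most $\omega^\zeta\cdot n$, then $\beta_X(f+g,2\ep)\leq\omega^\zeta\cdot2n$. Hence it is a Banach algebra and a Banach lattice. Restriction to a subspace does not increase $\beta(f,\ep)$. The characteristic function of a locally closed set has index at most $3$.

\begin{lemma}\label{Lzero}
If $\chi_Y\in\B_1^\xi(X)$, then extension by zero maps $\B_1^\xi(Y)$ into $\B_1^\xi(X)$.
\end{lemma}

\begin{proof}
Let $f\in\B_1^\xi(Y)$ and $\ep>0$. By \cite[Proposition 1]{LT}, there is a bounded $\tilde f$ on $X$ with $\beta_X(\tilde f)\leq\beta_Y(f,\ep)+1$ and $|f-\tilde f|\leq\ep$ on $Y$. The zero extension of $f$ is within $\ep$ of $\chi_Y\tilde f\in\B_1^\xi(X)$.
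\end{proof}

Extension operators can be \emph{localized} to a closed set $L\subseteq X$. One first extends from $Y\cap L$ to $Y$, then applies the given operator, and finally restricts to $L$. The first step uses Lemma \ref{Lzero} if the domain is a small Baire class, and the Borsuk--Dugundji theorem if it is $C_b(Y)$.

The next lemma is used in all three sections. Its proof combines Baire category with Whitley's almost disjointness argument \cite{W}.

\begin{lemma}\label{Lad}
Let $W$ be a nonempty Polish space. For $p\in W$ and $j\in\N$, let $\nu_{p,j}$ be a bounded finitely additive real function on the subsets of $\N$ that vanishes on finite sets. Suppose that each map $p\mapsto\nu_{p,j}(a)$ is Borel. Then there is an infinite $a\subseteq\N$ such that $\nu_{p,j}(a)=0$ for all $j$ and for comeager many $p$.
\end{lemma}

\begin{proof}
Take an uncountable family of infinite subsets of $\N$ with pairwise finite intersections. For fixed $p$ and $j$, the sum of $|\nu_{p,j}(a)|$ over this family is finite. If no member of the family works, there are $j$, $m$ and a nonempty basic open set $O$ such that $\{p:|\nu_{p,j}(a)|>1/m\}$ is comeager in $O$ for infinitely many members $a$. Some $p$ then lies in infinitely many of these sets, which is impossible.
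\end{proof}

By a \emph{tree of rank} $\rho$ we mean a well-founded tree of finite sequences of natural numbers with the following properties. Each node $t$ is either a \emph{leaf}, with $\rk t=0$, or an \emph{inner node}, which has all the children $tn$, $n\in\N$. In the latter case, $(\rk tn)_n$ is nondecreasing and $\rk t=\sup_n(\rk tn+1)$. The root $\emptyset$ has rank $\rho$. Such trees exist for all $\rho<\omega_1$. Keeping only infinitely many children of each inner node does not change the ranks.

Let $(x_t)$ be points of $X$ indexed by a tree of rank $\rho$, and let $L_t$ consist of $x_t$ and all $x_s$ with $s$ extending $t$. We call $L=L_\emptyset$ an \emph{alternating set of rank} $\rho$, with root $x_\emptyset$, if for every inner node $t$,
\begin{enumerate}
\item the sets $L_{tn}$ are pairwise disjoint, omit $x_t$ and converge to $x_t$;
\item for each $n$, exactly one of $x_t$ and $x_{tn}$ belongs to $Y$.
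\end{enumerate}
Then every $L_t$ is compact and open in $L$, the Cantor--Bendixson derivative $L^{(\rho)}$ is $\{x_\emptyset\}$, and $x_\emptyset\in\D^\rho(\chi_Y,1,L)$. Conversely, let $x\in\D^\rho(\chi_Y,1,X)$. For $\eta<\rho$, every neighborhood of $x$ meets $\D^\eta(\chi_Y,1,X)$ both inside and outside $Y$. By induction on $\rho$, every neighborhood of $x$ contains an alternating set of rank $\rho$ with root $x$.

We first pass from an arbitrary extension operator to one given by measures.

\begin{proposition}\label{Pmeas}
Let $\mathcal F$ stand for either $C_b$ or $\B_1^\xi$. Suppose that there is an extension operator $\mathcal F(Y)\to\B_1^\xi(X)$, and let $L$ be an alternating set. Then there are an alternating set $K\subseteq L$, with the same rank and root, and uniformly bounded signed measures $\mu_x$, $x\in K$, on $Y\cap K$ such that
\[
f\longmapsto\Big(x\mapsto\int f\,d\mu_x\Big)
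\]
is an extension operator $\mathcal F(Y\cap K)\to\B_1^\xi(K)$.
\end{proposition}

\begin{proof}
By localization, assume that $X=L$. Let $E$ be the operator and let $\lambda_x$ be the modulus of the functional $f\mapsto Ef(x)$ on $\mathcal F(Y)$. We write $\lambda_x(A)$ for $\lambda_x(\chi_A)$. For an inner node $t$, $a\subseteq\N$ and $N\in\N$, put
\[
Y(t,a,N)=Y\cap\bigcup\{L_{tn}:n\in a,\ n>N\}.
\]
If $\mathcal F=\B_1^\xi$, or if $x_t\notin Y$, the characteristic functions of these sets are in $\mathcal F(Y)$. Since $L$ is countable, Lemma \ref{Lad}, with $W$ a single point, then gives an infinite $a_t$ such that
\begin{equation}\label{Etail}
\lim_N\lambda_x\big(Y(t,a_t,N)\big)=0\quad\text{for all }x\in L.
\end{equation}
If $\mathcal F=C_b$ and $x_t\in Y$, put $a_t=\N$. Obtain $K$ from $L$ by deleting all $L_{tn}$ with $n\notin a_t$. It suffices to find an extension operator $J:\mathcal F(Y\cap K)\to\mathcal F(Y)$ for which each functional $f\mapsto EJf(x)$ is a measure on $Y\cap K$.

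If $\mathcal F=\B_1^\xi$, let $J$ be extension by zero. By (\ref{Etail}) and induction on $\rk t$, for every $x\in L$ and $\delta>0$ there is a finite set $S$ with $\lambda_x((Y\cap K\cap L_t)\sm S)<\delta$. Taking $t=\emptyset$, we see that $f\mapsto EJf(x)$ is a norm limit of finitely supported measures.

If $\mathcal F=C_b$, let $r:L\to K$ be the identity on $K$, and let it send $L_{tn}$ to $x_{tm}$, $m=\min a_t$, whenever $x_t\in K$ and $n\notin a_t$. In this situation $x_t\notin Y$, so $x_{tm}\in Y$. Thus $r(Y)\subseteq Y\cap K$. The map $r$ is locally constant off $K$, and $r(L_s)\subseteq L_s$ for $x_s\in K$. As no child of a point of $Y\cap K$ was deleted, $r$ is continuous on $Y$. Let $Jf=f\circ r$. The positive functional $\lambda_x\circ J$ is a measure on the Stone--\v Cech compactification of $Y\cap K$. This compactification maps naturally into $K$, and its remainder is the union of the fibers over the countably many points $x_t\in K\sm Y$. For $N\geq\min a_t$,
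\[
J\chi_{K\cap Y(t,a_t,N)}=\chi_{Y(t,a_t,N)}.
\]
So each of these fibers is null by (\ref{Etail}). Hence $\lambda_x\circ J$ is carried by $Y\cap K$, and so is the functional $f\mapsto EJf(x)$, which it dominates.
\end{proof}

Suppose now that $K$ is a countable compact metric space, that $Y\subseteq K$, and that $Ef(x)=\int f\,d\mu_x$ defines an extension operator $C_b(Y)\to\B_1^\xi(K)$, where each $\mu_x$ is carried by $Y$. Note that $\mu_x=\delta_x$ for $x\in Y$. For a closed set $P\subseteq K$, call a clopen set $U\subseteq K$ \emph{light for} $P$ if
\[
|\mu_z|(U)\leq\tfrac12\quad\text{for all }z\in(U\cap P)\sm Y.
\]
Let $\M(P)$ be the set of points of $P$ with no neighborhood that is light for $P$, and let $\M^\eta$ be the $\eta$th iterate of this derivation applied to $K$. No point outside $Y$ is an atom of any $\mu_z$. Hence $\M$ removes isolated points, and $\M^\eta\subseteq K^{(\eta)}$.

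\begin{proposition}\label{Pactive}
$\M^{\omega^\xi}\subseteq Y$.
\end{proposition}

\begin{proof}
Suppose that $z_0\in\M^{\omega^\xi}\sm Y$. List the nodes of a tree of rank $\omega^\xi$ as $t_0=\emptyset,t_1,\dots$, with parents before children, and let $j^-$ be the index of the parent of $t_j$. Put $U_0=K$ and $N_0=\emptyset$. For $j\geq1$, we choose $z_j\in\M^{\rk t_j}\sm Y$, clopen sets $N_j\subseteq U_j$ and $f_j\in C(K)$ so that
\begin{enumerate}
\item[(i)] $z_j,z_{j^-}\in U_j\subseteq U_{j^-}$ and $\operatorname{diam}U_j<1/j$;
\item[(ii)] $U_j\cap N_i=\emptyset$ and $|\mu_{z_i}|(U_j)<2^{-j-3}$ for $i<j$;
\item[(iii)] $z_0,\dots,z_j\notin N_j$ and $|f_j|\leq\chi_{N_j}$;
\item[(iv)] $\big|\int(f_1+\dots+f_j)\,d(\mu_{z_j}-\mu_{z_{j^-}})\big|>3/8$.
\end{enumerate}
At step $j$, the point $z_{j^-}$ lies in no $N_i$, $i<j$, and is not an atom. So it has a clopen neighborhood $U_j\subseteq U_{j^-}$ of diameter less than $1/j$ that satisfies (ii). This set is not light for $\M^{\rk t_j}$, which gives $z_j$ with $|\mu_{z_j}|(U_j)>1/2$. Deleting small clopen neighborhoods of $z_0,\dots,z_j$ from $U_j$ leaves a set $N_j$ with $|\mu_{z_j}|(N_j)>1/2$. Choose a continuous $f_j$ with $|f_j|\leq\chi_{N_j}$ and $\int f_j\,d\mu_{z_j}>1/2$. By (ii), $\int f_j\,d(\mu_{z_j}-\mu_{z_{j^-}})>3/8$. Thus (iv) holds after changing the sign of $f_j$ if necessary.

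Since the tree is well-founded, every infinite set of nodes contains a sequence of nodes extending distinct children of a single $t_i$. By (i), the corresponding sets $N_j$ converge to $z_i\notin Y$. Therefore the disjoint family $(N_j)$ is locally finite at each point of $Y$, and $f=\sum f_j$ is bounded and continuous on $Y$. By (ii) and (iv),
\[
|Ef(z_j)-Ef(z_{j^-})|>\tfrac38-2\sum_{l>j}2^{-l-3}\geq\tfrac14\qquad(j\geq1).
\]
The points attached to the children of $t_i$ converge to $z_i$. Induction on rank now gives $z_i\in\D^{\rk t_i}(Ef,1/4,K)$. For $i=0$, this contradicts $Ef\in\B_1^\xi(K)$.
\end{proof}

We shall recover $\chi_Y$ from $E$ by averaging over random signs. This requires the following permanence property. It resembles the results on Szlenk indices of convex hulls in \cite{LPR}.

\begin{proposition}\label{Pav}
Let $K$ be a countable compact metric space and $(\Omega,\Pb)$ a probability space. Let $(g_\sigma)_{\sigma\in\Omega}$ be a bounded family in $\B_1^\xi(K)$ such that $\sigma\mapsto g_\sigma(x)$ is measurable for each $x$. Then $g(x)=\int g_\sigma(x)\,d\Pb(\sigma)$ defines a function in $\B_1^\xi(K)$.
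\end{proposition}

A \emph{random rank} is a family of random variables $r(x)$, $x\in K$, with values in a countable ordinal, such that for each $\sigma\in\Omega$ and $x\in K$ we have $r(z)(\sigma)\leq r(x)(\sigma)$ for all $z$ near $x$. By bounded convergence,
\begin{equation}\label{Eusc}
\Pb\big(r(z)>r(x)\big)\to0\quad\text{as }z\to x.
\end{equation}
For $c>0$ and any $P\subseteq K$, let $d_{r,c}(P)$ be the set of $x\in P$ that are limits of points $z\in P$ with $\Pb(r(z)<r(x))\geq c$. The iterates of $d_{r,c}$ are monotone and commute with intersection by open sets.

We use the following comparison. Let $r,s$ be random ranks and let $U$ be open. Suppose that there are events $\Omega_z$, $z\in U\cap P$, of probability greater than $1-c/3$, such that $r(z')<r(z)$ implies $s(z')<s(z)$ on $\Omega_z\cap\Omega_{z'}$. Then induction on $\eta$ gives
\begin{equation}\label{Ecomp}
U\cap d_{r,c}^\eta(P)\subseteq d_{s,c/3}^\eta(K).
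\end{equation}

\begin{lemma}\label{Lrr}
Let $r$ be a random rank, $c>0$ and $0\leq\zeta<\omega_1$.

\emph{(a)} If $r<\omega^\zeta$, then $d_{r,c}^{\omega^\zeta}(K)=\emptyset$.

\emph{(b)} If $r<\omega^\zeta\cdot k$, $k\in\N$, then $d_{r,c}^{\omega^\zeta\cdot n}(K)=\emptyset$ for some $n\in\N$.
\end{lemma}

\begin{proof}
We use induction on $\zeta$. Part (a) is trivial for $\zeta=0$. Let $\zeta>0$, and assume (b) for smaller ordinals. Given $x\in K$, choose $\gamma<\omega^\zeta$ with $\Pb(r(x)>\gamma)<c/3$. By (\ref{Eusc}), the same inequality holds on an open neighborhood $U$ of $x$. Apply (\ref{Ecomp}) with $s=\min(r,\gamma)$ and $\Omega_z=\{r(z)\leq\gamma\}$. The inductive hypothesis applies to $s$, so $x\notin d_{r,c}^{\omega^\zeta}(K)$. This proves (a).

We now deduce (b) from (a) for the same $\zeta$. Write $r=\omega^\zeta\cdot q+r'$, where $q<k$ and $r'<\omega^\zeta$. The function $\Phi(x)=\int q(x)\,d\Pb$ is bounded and upper semicontinuous. For $j\geq0$, let
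\[
P_j=\{x:jc/4\leq\Phi(x)<(j+1)c/4\}.
\]
Only finitely many $P_j$ are nonempty, and $P_j$ is open in $\bigcup_{i\geq j}P_i$. It is therefore enough to prove that $d_{r,c}^{\omega^\zeta}(P_j)=\emptyset$. Fix $x\in P_j$. Define a random rank $s<\omega^\zeta$ by
\[
\omega^\zeta\cdot q(x)+s(z)=\max\big(\omega^\zeta\cdot q(x),\ \min(r(z),r(x))\big),
\]
and let $\Omega_z=\{\omega^\zeta\cdot q(x)\leq r(z)\leq r(x)\}$. For $z\in P_j$,
\[
\Pb\big(q(z)<q(x)\big)\leq\Phi(x)-\Phi(z)+\int(q(z)-q(x))^+d\Pb<\tfrac c4+k\,\Pb\big(r(z)>r(x)\big).
\]
By (\ref{Eusc}), $\Pb(\Omega_z)>1-c/3$ for all $z\in P_j$ near $x$. Now (\ref{Ecomp}) and (a) show that $x\notin d_{r,c}^{\omega^\zeta}(P_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pav}]
Assume that $|g_\sigma|\leq1$ and fix $\ep>0$. Let $r(x)(\sigma)$ be the largest $\eta$ with $x\in\D^\eta(g_\sigma,\ep,K)$. This is measurable because $K$ is countable, so $r$ is a random rank and $r<\omega^\xi$. If $x\in\D^1(g,4\ep,P)$, there are $z_n\to x$ in $P$ with $|g(z_n)-g(x)|\geq2\ep$. The event $|g_\sigma(z_n)-g_\sigma(x)|\geq\ep$ then has probability at least $\ep/2$. For each $\sigma$ and all large $n$, this inequality implies $r(z_n)(\sigma)<r(x)(\sigma)$. Thus $x\in d_{r,\ep/3}(P)$. By Lemma \ref{Lrr}, $\D^{\omega^\xi}(g,4\ep,K)=\emptyset$, and compactness gives $\beta_K(g,4\ep)<\omega^\xi$.
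\end{proof}

\begin{theorem}\label{Tsmall}
Let $Y$ be any subspace of a metric space $X$ and let $1\leq\xi<\omega_1$. There is an extension operator $\B_1^\xi(Y)\to\B_1^\xi(X)$ if and only if $\chi_Y\in\B_1^\xi(X)$.
\end{theorem}

\begin{proof}
Sufficiency is Lemma \ref{Lzero}. Suppose that there is an extension operator, but that $\D^\eta(\chi_Y,1,X)\neq\emptyset$ for all $\eta<\omega^\xi$. Each of these sets then contains infinitely many points of $Y$. Choose $\eta_n\uparrow\omega^\xi$ and distinct points $x_n\in Y\cap\D^{\eta_n}(\chi_Y,1,X)$. Passing to a subsequence, we may assume that the $x_n$ have pairwise disjoint open neighborhoods. In the $n$th neighborhood, take an alternating set of rank $\eta_n$ with root $x_n$. The union $Z$ of these sets is locally compact, hence locally closed. Its one-point compactification $L$ is an alternating set for $Y\cap Z$ of rank $\omega^\xi$, whose root is not in $Y\cap Z$. Extend by zero from $Y\cap Z$ to $Y$, apply the operator, restrict to $Z$, and extend by zero to $L$. By Lemma \ref{Lzero}, this is an extension operator $\B_1^\xi(Y\cap Z)\to\B_1^\xi(L)$.

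Take $K\subseteq L$ and $(\mu_x)$ from Proposition \ref{Pmeas}, and write $Y$ for the trace of $Y\cap Z$ on $K$. The set $\M^{\omega^\xi}$ lies in $K^{(\omega^\xi)}$, which consists of the root. By Proposition \ref{Pactive}, it is empty. By compactness, $\M^\gamma=\emptyset$ for some $\gamma<\omega^\xi$.

Split each layer $\M^\eta\sm\M^{\eta+1}$ into relatively clopen \emph{blocks}, each contained in a set that is light for $\M^\eta$. Let $B(x)$ be the block containing $x$. Attach independent symmetric random signs $\sigma_B$ to the blocks and put $f_\sigma(x)=\sigma_{B(x)}$. This function is continuous on each layer, so $\beta_K(f_\sigma)\leq\gamma$. Hence the functions
\[
g_\sigma(x)=f_\sigma(x)\int f_\sigma\,d\mu_x=\sum_B\sigma_{B(x)}\sigma_B\,\mu_x(B)
\]
form a bounded family in $\B_1^\xi(K)$. By Proposition \ref{Pav}, their mean $g(x)=\mu_x(B(x))$ is in $\B_1^\xi(K)$. But $g=1$ on $Y$ and $|g|\leq1/2$ off $Y$. Therefore
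\[
\D^{\omega^\xi}(\chi_Y,1,K)\subseteq\D^{\omega^\xi}(g,1/2,K)=\emptyset,
\]
although the set on the left contains the root.
\end{proof}

The same tools show that the bound $3$ of \cite{LT} cannot be replaced by any countable ordinal if the extensions are to be given by an operator.

\begin{theorem}\label{Tcs}
Let $Y$ be any subspace of a metric space $X$. If there is an extension operator $C_b(Y)\to\B_1^\xi(X)$, then $\beta_X(\chi_Y)\leq\omega^{\xi\cdot2}+1$. Consequently, such an operator exists for some $\xi<\omega_1$ if and only if $\beta_X(\chi_Y)<\omega_1$.
\end{theorem}

\begin{proof}
If the bound fails, Proposition \ref{Pmeas} gives an alternating set $K$ of rank $\omega^{\xi\cdot2}+1$ with an extension operator $E$ given by measures. Let $U$ be light for $\M^\eta$. The function $E\chi_{U\cap Y}\in\B_1^\xi(K)$ equals $1$ on $U\cap Y$ and is at most $1/2$ on $(U\cap\M^\eta)\sm Y$. Hence $U$ misses $\D^{\omega^\xi}(\chi_Y,1,\M^\eta)$. By induction, $\D^{\omega^\xi\cdot\eta}(\chi_Y,1,K)\subseteq\M^\eta$ for all $\eta$. Proposition \ref{Pactive} now gives $\D^{\omega^{\xi\cdot2}}(\chi_Y,1,K)\subseteq Y$. The next derived set is then empty, a contradiction. The last assertion follows with Lemma \ref{Lzero}.
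\end{proof}

\section{Linear Extension of Continuous Functions}

From now on, $1\leq\alpha<\omega_1$. At a point $x\in\overline Y\sm Y$, one can always define $Ef(x)$ linearly as a generalized limit of $f$ at $x$. The next proposition shows that this cannot be done throughout a Cantor set if the Baire class of $Ef$ is to remain bounded.

\begin{proposition}\label{Pdiag}
Let $Y\subseteq X\subseteq K$, where $K$ is a compact metric space, and let $E:C_b(Y)\to\B_\alpha(X)$ be a bounded linear operator. For $x\in X$, let $\mu_x$ be the measure on $K$ such that
\begin{equation}\label{Eker}
\int g\,d\mu_x=E(g_{|Y})(x)\qquad(g\in C(K)).
\end{equation}
Then every Cantor set in $X\sm Y$ contains a point $x$ with $\mu_x(\{x\})=0$.
\end{proposition}

The proof uses a space on which Baire category detects Borel classes. The construction, and the rank argument in Lemma \ref{Lrank}, are adapted from Steel's forcing with tagged trees \cite{St} and Miller's $\alpha$-forcing \cite{M}.

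Fix a tree of rank $\rho\geq2$. Let $I$ be its set of inner nodes, let $\Lambda$ be its set of leaves, and put $C=\{0,1\}^\Lambda$. For a family $\mathbf a=(a_t)_{t\in I}$ of infinite subsets of $\N$, form the product of discrete spaces
\[
W=W(\mathbf a)=\{0,1\}\times\prod_{t\in I}a_t.
\]
Each $p=(p_*,(p_t))\in W$ determines a $\{0,1\}$-valued function $v_p$ on the tree:
\[
v_p(\emptyset)=p_*,\qquad v_p(tn)=1\iff v_p(t)=0\text{ and }p_t=n.
\]
Thus an inner node of value $1$ has no child of value $1$, and an inner node of value $0$ has exactly one. Let $\pi(p)\in C$ be the restriction of $v_p$ to $\Lambda$. The map $\pi$ is continuous. Put $W_i=\{p\in W:p_*=i\}$. Call two distinct nodes \emph{adjacent} if they are siblings or if one is a child of the other. Adjacent nodes never both have value $1$.

\begin{lemma}\label{Lreal}
Let $e$ be a $\{0,1\}$-valued function on a finite set of nodes. Suppose that no two adjacent nodes receive the value $1$, and that $e(tn)=1$ only if $n\in a_t$. Then $v_q$ extends $e$ for some $q\in W$. If $e$ is not defined at the root, we can take $q\in W_0$.
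\end{lemma}

\begin{proof}
Let $q_*=1$ if $e(\emptyset)=1$, and $q_*=0$ otherwise. Let $q_t=n$ if $e(tn)=1$. For all other $t\in I$, choose $q_t\in a_t$ so that $tq_t$ is not an initial segment of a node in $\operatorname{dom}e$. Then an initial segment $s$ of a node in $\operatorname{dom}e$ can have $v_q(s)=1$ only if $e(s)=1$. In particular, $v_q=0$ wherever $e=0$. If $e(tn)=1$, the same observation gives $v_q(t)=0$, whence $v_q(tn)=1$.
\end{proof}

For $1\leq\eta\leq\rho$, let $\tau_\eta$ be the topology on $W$ generated by the maps $p\mapsto v_p(t)$ with $\rk t<\eta$. Topological terms without a prefix refer to the product topology, which is finer.

\begin{lemma}\label{Lrank}
If $1\leq\eta\leq\rho$ and $S\subseteq C$ is $\Sigma^0_\eta$, then $\pi^{-1}(S)$ differs from a $\tau_\eta$-open set by a meager set.
\end{lemma}

\begin{proof}
The case $\eta=1$ is clear. A closed set differs from its interior by a meager set. By induction, it is thus enough to show that the interior of a $\tau_\zeta$-closed set $F$ is $\tau_{\zeta+1}$-open when $1\leq\zeta<\rho$.

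Let $p$ be an interior point of $F$. Choose a nonempty finite set $u\subseteq I$, closed under initial segments, such that $F$ contains every $q$ with $q_*=p_*$ and $q_t=p_t$ for $t\in u$. Among the root and the children of the members of $u$, let $s$ be the set of nodes at which $v_p=1$. This set is finite. Suppose that $v_q=1$ on $s$. Proceeding from the root, we find that $v_q=v_p$ on $u$, and that $q_t=p_t$ whenever $t\in u$ and $v_q(t)=0$. The remaining coordinates $q_t$, $t\in u$, have no effect on $v_q$. Since membership in $F$ depends only on $v_q$,
\begin{equation}\label{Es}
\{q:v_q=1\text{ on }s\}\subseteq F.
\end{equation}

The ranks of siblings are nondecreasing, so a node of rank greater than $\zeta$ is adjacent to only finitely many nodes of rank less than $\zeta$. Let $s'$ consist of the nodes in $s$ of rank at most $\zeta$, together with the nodes of rank less than $\zeta$ that are adjacent to a node in $s$ of rank greater than $\zeta$. Then $s'$ is finite, and $N=\{q:v_q=v_p\text{ on }s'\}$ is a $\tau_{\zeta+1}$-open neighborhood of $p$. We claim that $N\subseteq F$.

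Let $q\in N$ and let $w$ be a finite set of nodes of rank less than $\zeta$. Put $e=v_q$ on $w$ and $e=1$ on $s$. This is consistent because $w\cap s\subseteq s'$. Suppose that $t\in s$ is adjacent to $t'\in w$. If $\rk t\leq\zeta$, then $v_q(t)=1$, so $v_q(t')=0$. If $\rk t>\zeta$, then $t'\in s'$, so $v_q(t')=v_p(t')=0$. Hence Lemma \ref{Lreal} applies to $e$. By (\ref{Es}), some $q'\in F$ has $v_{q'}=v_q$ on $w$. As $w$ was arbitrary and $F$ is $\tau_\zeta$-closed, $q\in F$.
\end{proof}

Let $\mathcal O$ be the countable family of all sets $\{q\in W:v_q=v_p\text{ on }w\}$, where $p\in W_1$ and $w$ is a finite set of nodes other than the root.

\begin{lemma}\label{Lhard}
Let $S\subseteq C$ be $\Sigma^0_\rho$, and suppose that $\pi^{-1}(S)$ is comeager in $W_1$. Then each $O\in\mathcal O$ contains some $O'\in\mathcal O$ in which $\pi^{-1}(S)$ is comeager. Moreover, $\pi^{-1}(S)\cap O\cap W_0$ is nonmeager.
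\end{lemma}

\begin{proof}
Let $G$ be a $\tau_\rho$-open set that differs from $\pi^{-1}(S)$ by a meager set. The nonempty open set $O\cap W_1$ contains a point $p$ of $G$. Since $O\cap G$ is a $\tau_\rho$-neighborhood of $p$, it contains some $O'\in\mathcal O$. By Lemma \ref{Lreal}, the open set $O'\cap W_0$ is nonempty.
\end{proof}

We shall shrink the sets $a_t$ by transfinite recursion. The following lemma keeps comeager sets comeager during this process.

\begin{lemma}\label{Lstab}
Let $b_1,b_2,\dots$ be nonempty countable discrete spaces and let $G$ be comeager in $\prod b_j$. There are finite sets $h_j\subseteq b_j$ with the following property. If $\emptyset\neq a_j\subseteq b_j$ for all $j$, and $h_j\subseteq a_j$ for all but finitely many $j$, then $G\cap\prod a_j$ is comeager in $\prod a_j$.
\end{lemma}

\begin{proof}
Let $G\supseteq\bigcap G_k$, where each $G_k$ is dense and open, and fix $(e_j)\in\prod b_j$. List as $(s_l,k_l)$, $l\in\N$, all pairs consisting of a finite initial segment of a point of $\prod b_j$ and a natural number. Extend $s_l$ by the values $e_j$ until its length is at least $l$. Then extend it further to a finite sequence $s_l'$ whose cylinder lies in $G_{k_l}$. Let $h_j$ consist of $e_j$ and those values $s_l'(j)$, $l\leq j$, that are defined. Every entry $s_l'(j)$ beyond $s_l$ belongs to $h_j$. Hence, if $s_l$ is a sufficiently long initial segment of a point of $\prod a_j$, then $s_l'$ is also an initial segment of such a point. It follows that each $G_k\cap\prod a_j$ is dense in $\prod a_j$.
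\end{proof}

\begin{proof}[Proof of Proposition \ref{Pdiag}]
Suppose that $\mu_x(\{x\})\neq0$ throughout a Cantor set in $X\sm Y$. Identify it with $C=\{0,1\}^\Lambda$ for a tree of rank $\rho=\alpha+2$. Dugundji's construction \cite{Du} gives a countable locally finite partition of unity $(\varphi_i)$ on $K\sm C$ and points $c_i\in C$ such that the formula
\[
Dg=g\ \text{ on }C,\qquad Dg=\sum_ig(c_i)\varphi_i\ \text{ on }K\sm C
\]
takes continuous functions on $C$ to continuous functions on $K$. For every bounded $g$, the function $Dg$ is continuous on $K\sm C\supseteq Y$. For a Borel set $B\subseteq C$ and $x\in C$, we may therefore define
\[
T_B(x)=E\big((D\chi_B)_{|Y}\big)(x),\qquad m_x(B)=\int D\chi_B\,d\mu_x.
\]
Then $T_B\in\B_\alpha(C)$, each $m_x$ is countably additive, and $T_B(x)=m_x(B)$ for clopen $B$. By a monotone class argument, $m_x(B)$ is Borel in $x$. Put
\[
\nu_p(B)=T_B(\pi(p))-m_{\pi(p)}(B).
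\]
This is bounded and finitely additive in $B$, is Borel in $p$, and vanishes for clopen $B$.

For a leaf $t$, let $A_t=\{x\in C:x(t)=1\}$. We shall choose infinite sets $a_t$, $t\in I$, and define
\begin{equation}\label{EA}
V_{tn}=A_{tn}\sm\bigcup_{l<n}A_{tl},\qquad A_t=C\sm\bigcup_{n\in a_t}V_{tn}.
\end{equation}
Fix a bijection $j:I\to\N$ and a well-ordering $\prec$ of $I$ in which children precede parents. The choices are made by recursion along $\prec$. At step $t$, let $W^t$ be the product space formed with the factors $a_s$ for $s\prec t$ and $\N$ for all other $s\in I$. Let $\mathcal A_t$ be the countable algebra generated by the clopen sets and the $A_s$, $s\prec t$. Step $t$ produces
\begin{enumerate}
\item[(i)] the set $a_t$, and a comeager set $G_t\subseteq W^t$ such that, for $p\in G_t$, $\nu_p$ vanishes on the algebra generated by $\mathcal A_t$ and $A_t$;
\item[(ii)] finite sets $h^t_s$, $s\in I$, given by Lemma \ref{Lstab} for $G_t\subseteq W^t$.
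\end{enumerate}
We require that
\begin{equation}\label{Ereq}
h^s_t\subseteq a_t\quad\text{whenever }s\prec t\text{ and }j(s)<j(t).
\end{equation}

Suppose that the steps before $t$ have been carried out. For each $s\prec t$, condition (\ref{Ereq}) shows that the factor of $W^t$ at $s'$ contains $h^s_{s'}$ whenever $j(s')>j(s)$. Thus $G_s\cap W^t$ is comeager in $W^t$. So $\nu_p$ vanishes on $\mathcal A_t$ for all $p$ in a dense $G_\delta$ subset of $W^t$. On this Polish space, apply Lemma \ref{Lad} to the set functions
\[
a\longmapsto\nu_p\Big(B\cap\bigcup_{n\in a}V_{tn}\Big),\qquad B\in\mathcal A_t,
\]
which vanish on finite sets. We obtain an infinite $a$ at which they all vanish for $p$ in a comeager set $G_t$. This remains true if a finite set is added to $a$, so we can enlarge $a$ to a set $a_t$ satisfying (\ref{Ereq}). Then $\nu_p(B)=\nu_p(B\sm A_t)=0$ for $B\in\mathcal A_t$ and $p\in G_t$, which gives (i). Lemma \ref{Lstab} gives (ii), and the recursion is complete.

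Now let $W=W(\mathbf a)$ and $A=A_\emptyset$. By (\ref{Ereq}) again, $G=G_\emptyset\cap W$ is comeager in $W$. By (\ref{EA}) and induction on $\rk t$, a point $p\in W$ satisfies $\pi(p)\in A_t$ exactly when $v_p(t)=1$. In particular, $\pi^{-1}(A)=W_1$.

Enumerate $\Lambda$, and let $[x]_k$ be the set of points of $C$ that agree with $x$ on the first $k$ leaves. The functions $g_k(x)=T_{A\cap[x]_k}(x)$ belong to $\B_\alpha(C)$. Let $N$ be the countable set of points $c_i$. For $x\notin N$ we have $D\chi_{\{x\}}=\chi_{\{x\}}$. Hence, for $x\in\pi(G)\sm N$,
\[
g_k(x)=m_x(A\cap[x]_k)\longrightarrow m_x(A\cap\{x\})=\chi_A(x)\,\mu_x(\{x\}).
\]
The set
\[
S=\{x\in C\sm N:\liminf_k|g_k(x)|>0\}\cup(A\cap N)
\]
is $\Sigma^0_{\alpha+2}$ and agrees with $A$ on $\pi(G)$. So $\pi^{-1}(S)$ differs from $W_1$ by a meager set, contrary to Lemma \ref{Lhard}.
\end{proof}

\begin{theorem}\label{Tcont}
Let $Y$ be any subspace of a Polish space $X$ and let $1\leq\alpha<\omega_1$. There is an extension operator $C_b(Y)\to\B_\alpha(X)$ if and only if there is a $\Pi^0_{\alpha+1}$ set $G\supseteq Y$ such that $G\sm Y$ contains no Cantor set.
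\end{theorem}

\begin{proof}
Let $E$ be an extension operator, let $K$ be a metrizable compactification of $X$, and define $\mu_x$ by (\ref{Eker}). The set $G=\{x\in X:\mu_x=\delta_x\}$ contains $Y$. Testing on a dense sequence in $C(K)$ shows that $G$ is $\Pi^0_{\alpha+1}$. By Proposition \ref{Pdiag}, $G\sm Y$ contains no Cantor set.

For the converse, we may assume that $Y\neq\emptyset$ and $G\subseteq\overline Y$. Write $X\sm G$ as a disjoint union of $\Delta^0_{\alpha+1}$ sets $A_n$. Fix a compatible metric $d$ and a dense sequence in $Y$. Let $r_n(x)$ be its first term $y$ with $d(x,y)<d(x,Y)+1/n$. The fibers of $r_n$ are differences of open sets. With a free ultrafilter $\mathcal U$ on $\N$, define
\[
Ef(x)=\begin{cases}f(r_n(x))&\text{if }x\in A_n,\\ \lim_{n\to\mathcal U}f(r_n(x))&\text{if }x\in G.\end{cases}
\]
Then $E$ is linear, has norm one, and extends each $f\in C_b(Y)$.

Let $V\subseteq\R$ be open and let $S=(Ef)^{-1}(V)$. Each $S\cap A_n$ is $\Sigma^0_{\alpha+1}$. The set $Z$ of points of $G$ at which $f$ has positive oscillation is a Borel subset of $G\sm Y$, so it is countable. Let $U_N$ be the union of the open balls $B(x,1/N)$, $x\in\overline Y$, for which $V$ contains the closure of $f(Y\cap B(x,3/N))$. If $z$ lies in such a ball and $n>N$, then $r_n(z)\in B(x,3/N)$. Hence
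\[
S_N=U_N\sm(A_1\cup\dots\cup A_N)\subseteq S.
\]
Every point of $(S\cap G)\sm Z$ lies in some $S_N$. Thus $S$ is the union of the $\Sigma^0_{\alpha+1}$ sets $S\cap A_n$, $S_N$ and $S\cap Z$.
\end{proof}

A Borel set that contains no Cantor set is countable. This gives the following description of the multiplicative Borel classes.

\begin{corollary}\label{Ccont}
A Borel subspace $Y$ of a Polish space $X$ admits an extension operator $C_b(Y)\to\B_\alpha(X)$ if and only if it is $\Pi^0_{\alpha+1}$.
\end{corollary}

\section{Linear Extension of Baire Functions}

We now show that an extension operator into $\B_\alpha(X)$ also forces $Y$ to be $\Sigma^0_{\alpha+1}$ as soon as its domain contains the smallest class $\B_1^1(Y)$. Two embedding theorems are needed. The first is the Kechris--Louveau--Woodin form of Hurewicz's theorem. The second is due to Louveau and Saint Raymond.

\begin{theorem}\label{Temb}
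Let $X$ be a Polish space.

\emph{(a) (\cite[21.22]{Ke})} Let $A,Q\subseteq X$ be disjoint, with $A$ analytic. If every $F_\sigma$ set containing $A$ meets $Q$, there is a Cantor set $K\subseteq A\cup Q$ in which $K\cap Q$ is countable and dense.

\emph{(b) (\cite{LS}; see also \cite[28.19]{Ke})} Let $3\leq\rho<\omega_1$, and let $H$ be a subset of a Cantor space $K$ that is $\Pi^0_\rho$ but not $\Sigma^0_\rho$. If $Y\subseteq X$ is Borel and not $\Sigma^0_\rho$, there is a continuous injection $\varphi:K\to X$ with $\varphi^{-1}(Y)=H$.
\end{theorem}

\begin{proposition}\label{Phigh}
Let $\alpha\geq2$ and let $Y$ be a Borel subspace of a Polish space $X$. If there is an extension operator $E:\B_1^1(Y)\to\B_\alpha(X)$, then $Y$ is $\Sigma^0_{\alpha+1}$.
\end{proposition}

Suppose that $Y$ is not $\Sigma^0_{\alpha+1}$. We use the notation of \S 2 for a tree of rank $\rho=\alpha+1$, with all $a_t=\N$. Let $H_t=\{u\in C:u(t)=1\}$ for leaves, and $H_t=C\sm\bigcup_nH_{tn}$ for inner nodes. Then $H=H_\emptyset$ is $\Pi^0_{\alpha+1}$ and $\pi^{-1}(H)=W_1$. By Lemma \ref{Lhard}, $H$ is not $\Sigma^0_{\alpha+1}$. Let $Z$ be the compact group $\{0,1\}^\N$. By Theorem \ref{Temb}(b) and localization, we may assume that
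\[
X=C\times Z,\qquad Y=H\times Z.
\]
Define the measures $\mu_x$ on $X$ by (\ref{Eker}). Write $\Gamma_h$ for the graph of a continuous map $h:C\to Z$. Let $\Gamma_h^k$ be the clopen set of all $(u,z)$ such that $z$ and $h(u)$ have the same first $k$ coordinates.

\begin{lemma}\label{Lgraph}
There is a continuous $h:C\to Z$ such that, for comeager many $p\in W_0$, the point $u=\pi(p)$ satisfies $\mu_{(u,h(u))}(\Gamma_h)=0$.
\end{lemma}

\begin{proof}
The set $N=\{x\in X\sm Y:\mu_x(\{x\})\neq0\}$ is Borel, since $\mu_x(\{x\})$ is the limit of the measures of the cylinders about $x$. By Proposition \ref{Pdiag}, $N$ is countable. Let $\mathcal H$ be the Polish group of continuous maps $C\to Z$, with the uniform topology. The set $\Gamma_h^k$ depends on $h$ in a locally constant way, and $\mu_x(\Gamma_h)=\lim_k\mu_x(\Gamma_h^k)$. Hence
\[
R=\{(u,h)\in C\times\mathcal H:\mu_{(u,h(u))}(\Gamma_h)=0\}
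\]
is Borel. By the Kuratowski--Ulam theorem in $W_0\times\mathcal H$, it suffices to show that the section $R_u$ is comeager for each $u\in C\sm H$.

Fix such a $u$. Writing $h=z+h_0$ with $z=h(u)$ identifies $\mathcal H$ with $Z\times\mathcal H_u$, where $\mathcal H_u=\{h_0:h_0(u)=0\}$. Fix $z$ with $(u,z)\notin N$, and let $\lambda=|\mu_{(u,z)}|$. For $\ep>0$ and a clopen set $B\subseteq C$ omitting $u$, consider the set of $h_0\in\mathcal H_u$ with
\[
\lambda\big(\Gamma_{z+h_0}\cap(B\times Z)\big)<\ep.
\]
It is open by outer regularity. It is also dense. Indeed, the graphs of the maps $z+h_0+w\chi_B$, $w\in Z$, are pairwise disjoint over $B$, so all but countably many of them are $\lambda$-null over $B$. It follows that $\lambda(\Gamma_{z+h_0})=\lambda(\{(u,z)\})=0$ for comeager many $h_0$. Only countably many $z$ were excluded. A second use of the Kuratowski--Ulam theorem shows that $R_u$ is comeager.
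\end{proof}

The rest of the argument is a gliding hump construction, as in Phillips's lemma, with nonmeager sets in place of individual functionals.

\begin{proof}[Proof of Proposition \ref{Phigh}]
Take $h$ from Lemma \ref{Lgraph}. The clopen sets $V_k=\Gamma_h^{k-1}\sm\Gamma_h^k$, $k\geq1$, partition $X\sm\Gamma_h$. For $a\subseteq\N$, let $f_a\in\B_1^1(Y)$ be the characteristic function of the relatively open set $Y\cap\bigcup_{k\in a}V_k$. Define functions in $\B_\alpha(C)$ by
\[
g_a(u)=Ef_a(u,h(u)),\qquad m_k=g_{\{k\}},\qquad e(u)=E1(u,h(u)).
\]
Since $E$ is an extension operator, $g_a=0$ and $e=1$ on $H$. Also $m_k(u)=\mu_{(u,h(u))}(V_k)$, so $\sum_k|m_k|\leq\|E\|$. By the choice of $h$,
\begin{equation}\label{Esum}
\sum_km_k(\pi(p))=e(\pi(p))\quad\text{for comeager many }p\in W_0.
\end{equation}

List $\mathcal O$ as $O_1,O_2,\dots$. We choose $0=k_0<k_1<\cdots$ so that, with $I_j=\{k:k_{j-1}<k\leq k_j\}$, the sets
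\[
R_{ij}=\Big\{p\in O_i:\sum_{k\notin I_j}|m_k(\pi(p))|<\tfrac18,\ \ \sum_km_k(\pi(p))>\tfrac78\Big\}
\]
are nonmeager for $i\leq j$. Given $k_{j-1}$, the set
\[
S=\Big\{u\in C:\sum_{k\leq k_{j-1}}|m_k(u)|<\tfrac18,\ \ e(u)>\tfrac78\Big\}
\]
is $\Sigma^0_{\alpha+1}$ and contains $H$. By Lemma \ref{Lhard}, $\pi^{-1}(S)\cap O_i\cap W_0$ is nonmeager. Each of its points that satisfies (\ref{Esum}) belongs to $R_{ij}$ once $k_j$ is large enough. The sets $R_{ij}$ increase with $k_j$, so a sufficiently large $k_j$ works for all $i\leq j$.

For $b\subseteq\N$, put $a(b)=\bigcup_{j\in b}I_j$. Apply Lemma \ref{Lad} to
\[
\nu_p(b)=g_{a(b)}(\pi(p))-\sum_{k\in a(b)}m_k(\pi(p)).
\]
We obtain an infinite $b$ with $\nu_p(b)=0$ for comeager many $p\in W$. Let $a=a(b)$. Given $i$, choose $j\in b$ with $j\geq i$. Then $g_a\circ\pi>3/4$ on $R_{ij}$, apart from a meager set. Thus $g_a\circ\pi>3/4$ on a nonmeager part of every $O_i$. On the other hand, $\{g_a<1/2\}$ is a $\Sigma^0_{\alpha+1}$ set containing $H$. By Lemma \ref{Lhard}, $g_a\circ\pi<1/2$ on a comeager part of some $O_i$. This is a contradiction.
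\end{proof}

For the first Baire class, no assumption on $Y$ is needed.

\begin{proposition}\label{Pone}
Let $Y$ be any subspace of a Polish space $X$. If there is an extension operator $E:\B_1^1(Y)\to\B_1(X)$, then $\chi_Y\in\B_1(X)$.
\end{proposition}

\begin{proof}
Otherwise, by Baire's theorem, there is a nonempty closed set $F$ in which both $F\cap Y$ and $F\sm Y$ are dense. Let $Q$ be a countable dense subset of $F\sm Y$. By Theorem \ref{Tcont}, there is a $G_\delta$ set $G\supseteq Y$ such that $G\sm Y$ contains no Cantor set. The set $(F\cap G)\sm Q$ is comeager in $F$, so every $F_\sigma$ set containing it meets $Q$. Theorem \ref{Temb}(a) gives a Cantor set $K\subseteq G\cup Q$ in which $K\cap Q$ is dense. Identify $K$ with the space of subsets of $\N$, in such a way that $K\cap Q$ corresponds to the finite sets.

Let $a$ range over an uncountable almost disjoint family of infinite subsets of $\N$, and let $K_a\subseteq K$ consist of the subsets of $a$. The sets $Y\cap K_a$ are closed in $Y$ and pairwise disjoint. Hence $\sum_a|E\chi_{Y\cap K_a}(q)|\leq\|E\|$ for each $q\in Q$. So for some $a$, the function $g=E\chi_{Y\cap K_a}$ vanishes on $Q$. Each nonempty open subset of $K_a$ meets $Q$. It also contains a Cantor subset of $G$, and therefore meets $Y$. Thus $g$ takes each of the values $0$ and $1$ on a dense subset of $K_a$, and is not of Baire class one.
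\end{proof}

\begin{theorem}\label{Tmain}
Let $Y$ be a subspace of a Polish space $X$ and let $1\leq\alpha<\omega_1$. If $\alpha\geq2$, assume that $Y$ is Borel. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an extension operator $\B_\alpha(Y)\to\B_\alpha(X)$.
\item[(b)] There is an extension operator $\B_1^1(Y)\to\B_\alpha(X)$.
\item[(c)] $Y$ is $\Delta^0_{\alpha+1}$, that is, $\chi_Y\in\B_\alpha(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extension by zero shows that (c) implies (a). Since $\B_1^1(Y)\subseteq\B_\alpha(Y)$, (a) implies (b). Finally, (b) implies (c) by Proposition \ref{Pone} if $\alpha=1$, and by Corollary \ref{Ccont} and Proposition \ref{Phigh} if $\alpha\geq2$.
\end{proof}

When $Y$ is $\Pi^0_{\alpha+1}$, restriction maps $\B_\alpha(X)$ onto $\B_\alpha(Y)$ by Kuratowski's theorem. Its kernel is complemented exactly when it has a bounded linear right inverse.

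\begin{corollary}
Let $Y$ be a $\Pi^0_{\alpha+1}$ subset of a Polish space $X$. The ideal $\{f\in\B_\alpha(X):f_{|Y}=0\}$ is complemented in $\B_\alpha(X)$ if and only if $Y$ is $\Sigma^0_{\alpha+1}$.
\end{corollary}

We close by showing that the Borel hypothesis in Theorem \ref{Tmain} cannot be removed in ZFC.

\begin{example}
Assume the continuum hypothesis, and let $2\leq\alpha<\omega_1$. There is a non-Borel subspace $Y$ of $X=[0,1]$ that admits an extension operator $\B_\alpha(Y)\to\B_\alpha(X)$ of norm one.
\end{example}

\begin{proof}
List $\B_\alpha(X)$ as $(f_\eta)_{\eta<\omega_1}$ and the Cantor subsets of $X$ as $(C_\eta)_{\eta<\omega_1}$. At step $\eta$, choose distinct points $w_\eta\in C_\eta$, $z_\eta$ and $y_{\eta,n}$, $n\in\N$, none of them used before, such that
\[
\lim_nf_\zeta(y_{\eta,n})=f_\zeta(z_\eta)\quad\text{for all }\zeta<\eta.
\]
This is possible because the topology generated by the $f_\zeta$, $\zeta<\eta$, is second countable, so the set of unused points contains one of its condensation points. The set $Z=\{z_\eta:\eta<\omega_1\}$ is uncountable and contains no Cantor set. Hence $Y=X\sm Z$ is not Borel. Fix a free ultrafilter $\mathcal U$ on $\N$, and extend $f\in\B_\alpha(Y)$ by $Ef(z_\eta)=\lim_{n\to\mathcal U}f(y_{\eta,n})$. Then $E$ is linear and has norm one.

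By \cite[\S 35, VI]{K}, $f$ extends to a function of class $\alpha$ on a Borel set containing $Y$. The complement of this set lies in $Z$, so it is countable. Since $\alpha\geq2$, the values of a function on a countable set do not affect whether it is of class $\alpha$. Therefore $f$ is the restriction of some $f_\zeta$. Now $Ef$ agrees with $f_\zeta$ outside the countable set $\{z_\eta:\eta\leq\zeta\}$, and so $Ef\in\B_\alpha(X)$.
\end{proof}

\end{document}
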